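\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremNN}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{exampleth}[theorem]{Example}
\newenvironment{example}{\begin{exampleth}}{\hfill $\diamond$\end{exampleth}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ov}{\overline}
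\newcommand{\eps}{\varepsilon}

\title{Amoebas of planes of minimal volume via toric self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine the smallest volume of the amoeba of a
generic plane in $(\CC^*)^4$, answering a question of Mikhalkin. The
minimum equals $\pi^4/4$, and it is attained exactly by the planes that
are real up to a multiplicative translation. More generally, we prove a
sharp lower bound, with the same equality case, for every irreducible
multiHarnack surface. Both bounds follow from a second moment inequality
for the number of sheets of the amoeba map of a surface, which we obtain
by intersecting the surface with translates of itself and of its complex
conjugate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Amoebas were introduced by Gelfand, Kapranov and Zelevinsky~\cite{GKZ},
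and they have since become a standard link between complex, real and
tropical geometry. The \emph{amoeba} $\cA(V)$ of a subvariety $V$ of an
algebraic torus is its image under the map $\Log$ that takes the
logarithm of the modulus of each coordinate. Its asymptotic shape is
given by the tropical variety of $V$. Its volume is a finer invariant,
which depends on the coefficients of the defining equations. For plane
curves, Passare and Rullg{\aa}rd bounded the area of the amoeba in terms
of the Newton polygon~\cite{PR}, and Mikhalkin and Rullg{\aa}rd showed
that the curves attaining this bound are the translates of simple Harnack
curves~\cite{MR}. In particular, an extremal property of the area forces
a complex curve to be real.

The natural setting for such questions in higher dimension is that of
$n$-dimensional varieties $V\subset(\CC^*)^{2n}$. Madani and Nisse
observed that their amoebas have finite volume~\cite{MN13}, and Mikhalkin
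found an explicit bound~\cite{Mik}. Let $N(p)$ be the number of points of
$V$ over $p\in\RR^{2n}$, and let $M(V)=\int N(p)\,dp$ be the volume of the
amoeba counted with multiplicity. Let $\alpha(V)$ be the
\emph{conj-degree} of $V$, that is, the number of points in which $V$
meets a generic translate of its complex conjugate. Mikhalkin proved that
\begin{equation}\label{eq:Mik}
2\Vol(\cA(V))\;\leq\; M(V)\;\leq\;\pi^{2n}\alpha(V),
\end{equation}
and he called $V$ \emph{multiHarnack} when the second inequality is an
equality.

Linear spaces in general position are multiHarnack, with $\alpha(V)=1$
\cite{Mik,NP}. Thus $M(V)=\pi^{2n}$ for all of them, whereas the volume of
the amoeba may vary as soon as $n\geq 2$. In~\cite[Problem~3.1]{Mik},
Mikhalkin asked for the minimal and maximal values of this volume, and he
singled out the case $n=2$. For a plane in general position in
$(\CC^*)^4$ we have $N\leq 6$ almost everywhere, which gave him the
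estimates
\[
\frac{\pi^4}{6}\;\leq\;\Vol(\cA(V))\;\leq\;\frac{\pi^4}{2}.
\]
Nisse recently showed that the first inequality is strict~\cite{Ni2}. To
our knowledge, no better lower bound was available. Real planes are known
to have volume $\pi^4/4$, by work of Madani, Nisse and
Passare~\cite{MN15,NP}; see also~\cite{Ni1}. We prove that this value is
the minimum and that only translates of real planes attain it. The
argument applies to multiHarnack surfaces of any degree
(Theorems~\ref{thm:multiHarnack} and~\ref{thm:planes}).

\begin{theoremNN}
Let $V\subset(\CC^*)^4$ be an irreducible multiHarnack surface with
$\alpha(V)>0$. Then
\[
\Vol(\cA(V))\;\geq\;\frac{\pi^4}{4}\,\alpha(V),
\]
with equality if and only if a multiplicative translate of $V$ is defined
over $\RR$. In particular, the minimal volume of the amoeba of a plane in
general position in $(\CC^*)^4$ is $\pi^4/4$.
\end{theoremNN}

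The lower bounds of~\cite{Mik,Ni2} divide $M(V)$ by an upper bound for
$N$. This cannot detect how rarely the largest fibers occur. We estimate
the integral of $N^2$ instead, so we must count \emph{pairs} of points
$x,y\in V$ with $\Log(x)=\Log(y)$. For such a pair, both $x/\ov y$ and
$x/y$ lie in the compact torus. The two quotient maps have the same
degree $\alpha(V)$, because this degree can be read from the weighted
tropical variety of $V$, which does not change under conjugation. In
Section~\ref{sec:coincidences} we turn this observation into two integral
inequalities, valid in every dimension. The first one, restricted to the
pairs with $x=y$, is Mikhalkin's bound for $M(V)$.

In Section~\ref{sec:sheets} we specialize to surfaces. The Pl\"ucker form
on $\bigwedge^2\RR^4$ has signature $(3,3)$, and this prevents the
Jacobians of the two quotient maps from being small at the same time,
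provided the sheets through $x$ and $y$ are equally oriented. As a
consequence, Theorem~\ref{thm:secondMoment} bounds the integral of $N^2$
for an arbitrary irreducible surface in $(\CC^*)^4$. No smoothness or
genericity assumption is needed.

Section~\ref{sec:multiHarnack} is devoted to multiHarnack surfaces, for
which this bound is sharp. The main work lies in the equality case, where
we recover a real structure from two sheets of the amoeba map. Nisse
proved that every real surface satisfies
$\Vol(\cA(V))\leq\pi^4\alpha(V)/4$ \cite{Ni2}, and the real surfaces
attaining this value are studied in~\cite{Ni3}. Our theorem shows that all
irreducible real multiHarnack surfaces are among them.

In Section~\ref{sec:planes} we apply these results to planes and describe
the minimizers in terms of five points on the Riemann sphere. We close
with the two parts of Mikhalkin's problem that we do not settle, namely
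the value of the maximum and the case $n\geq3$.

\section{Coincidences of the amoeba map}\label{sec:coincidences}

In this section, we study pairs of points of a half-dimensional variety
that have the same image in the amoeba. We attach two nonnegative numbers
to each such pair, and we bound their $L^2$-norms by the conj-degree.

\begin{notation}
We let $\TT=(\CC^*)^{2n}$. Products, quotients and conjugates in $\TT$
are taken coordinatewise, and a bar always denotes complex conjugation.
The compact torus $\Sc=\Log^{-1}(0)$ is identified with
$(\RR/2\pi\ZZ)^{2n}$ by the argument map $\Arg$, so it has volume
$(2\pi)^{2n}$. The letter $V$ denotes an irreducible closed subvariety of
$\TT$ of dimension $n$. We say that $V$ is \emph{real up to translation}
if $\ov{tV}=tV$ for some $t\in\TT$.
\end{notation}

We begin with intersection numbers. Given a second irreducible
$n$-dimensional subvariety $W\subset\TT$, we let $V\cdot W$ be the number
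of points of $V\cap\zeta W$ for generic $\zeta\in\TT$. Equivalently,
$V\cdot W$ is the degree of the quotient map
\[
V\times W\longrightarrow\TT,\qquad (x,y)\longmapsto x/y,
\]
and it is zero when this map is not dominant. A nonzero Laurent
polynomial vanishes only on a null subset of $\Sc$. Hence, the set
$V\cap\zeta W$ has exactly $V\cdot W$ points for almost every
$\zeta\in\Sc$. The conj-degree of $V$ is $\alpha(V)=V\cdot\ov V$, and we
abbreviate
\[
A(V)=\pi^{2n}\alpha(V).
\]

\begin{lemma}\label{lm:conj}
We have $V\cdot V=V\cdot\ov V$.
\end{lemma}

\begin{proof}
We show that $V\cdot W$ depends only on the weighted tropical fans
$\cT V$ and $\cT W$. The tropical variety of $V\times W$ is
$\cT V\times\cT W$, with the product weights~\cite{CTY}. The quotient map
is monomial, so the closure of its image has tropical variety
$\cT V-\cT W$. If this set has dimension less than $2n$, then
$V\cdot W=0$. Otherwise the map is dominant. Since $\TT$ has tropical
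multiplicity one, the push-forward formula of Sturmfels and
Tevelev~\cite[Theorem~3.12]{ST} then reads
\[
V\cdot W=\sum_{v-w=p}m_v\,m_w\,[\ZZ^{2n}:\Lambda_v+\Lambda_w].
\]
Here $p\in\RR^{2n}$ is generic, the sum runs over $v\in\cT V$ and
$w\in\cT W$, the numbers $m_v,m_w$ are the tropical multiplicities, and
$\Lambda_v,\Lambda_w$ are the lattices of integer vectors tangent to the
two fans at these points.

The initial ideals of $\ov V$ are the conjugates of the initial ideals of
$V$. Therefore $\cT\ov V=\cT V$ as weighted fans, and the result follows.
\end{proof}

Next, we describe the amoeba map locally. The \emph{logarithmic tangent
space} at a smooth point $x\in V$ is the complex subspace
$L_x=x^{-1}T_xV$ of $\CC^{2n}$. The differentials of $\Log$ and $\Arg$ at
$x$ are the maps $\re,\im\colon L_x\to\RR^{2n}$. Each of them is an
isomorphism if and only if $L_x$ contains no nonzero real vector, that is,
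if and only if $L_x\cap\ov{L_x}=0$. A smooth point with this property is
called \emph{regular}. Its \emph{sign} $\eps(x)=\pm1$ records whether
$\Log$ takes the complex orientation of $V$ to the standard orientation
of $\RR^{2n}$.

Let $U\subset\RR^{2n}$ be the set of points $p$ such that every point of
$V\cap\Log^{-1}(p)$ is regular. Empty fibers are allowed. Since $\Log$ is
proper, the set $U$ is open. Its complement has measure zero, by Sard's
theorem and because the singular locus of $V$ has real dimension less
than $2n$. Over a small ball in $U$, the variety $V$ is a disjoint union
of finitely many \emph{sheets}, each parameterized by a smooth section
$p\mapsto x(p)$ of $\Log$. We let $N(p)$ be the number of sheets over
$p\in U$. Thus,
\[
M(V)=\int_U N(p)\,dp\qquad\text{and}\qquad
\Vol(\cA(V))=\Vol\{p\in U: N(p)>0\}.
\]

At a regular point $x$ there is a unique real matrix $J_x$ such that
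\[
L_x=\{v+iJ_xv: v\in\RR^{2n}\}.
\]
This matrix is the derivative of $p\mapsto\Arg(x(p))$. Since $L_x$ is a
complex subspace, we have $J_x^2=-1$. Extended to $\CC^{2n}$, the matrix
$J_x$ acts as $-i$ on $L_x$ and as $i$ on $\ov{L_x}$.

We also encode $L_x$ by its Pl\"ucker vector. We define a bilinear form
on $\bigwedge^n\CC^{2n}$ by the rule
$\omega\wedge\omega'=\langle\omega,\omega'\rangle\,
e_1\wedge\dots\wedge e_{2n}$. For a regular point $x$, we let $\omega_x$
be a generator of $\bigwedge^nL_x$ with
$|\langle\omega_x,\ov{\omega_x}\rangle|=1$. It is unique up to a scalar of
modulus one.

\begin{definition}\label{def:Q}
The \emph{coincidence manifold} of $V$ is
\[
Q=\{(x,y)\in V\times V:\Log(x)=\Log(y)\in U\}.
\]
Its projection to $U$ is a local diffeomorphism, and we give $Q$ the
measure pulled back from Lebesgue measure. The diagonal $\Delta$ is open
and closed in $Q$. We define two continuous functions on $Q$ by
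\[
a(x,y)=|\langle\omega_x,\ov{\omega_y}\rangle|,\qquad
b(x,y)=|\langle\omega_x,\omega_y\rangle|.
\]
\end{definition}

Note that $\Delta$ has measure $M(V)$, while $Q$ has measure
$\int_UN^2$. We now state the main result of this section.

\begin{theorem}\label{thm:integrals}
The functions $a$ and $b$ satisfy
\[
\int_Q a^2\leq A(V)\qquad\text{and}\qquad\int_Q b^2\leq A(V).
\]
\end{theorem}

\begin{proof}
If $(x,y)\in Q$, then corresponding coordinates of $x$ and $y$ have the
same modulus. We therefore have smooth maps
\begin{equation}\label{eq:fg}
f,g\colon Q\longrightarrow\Sc,\qquad f(x,y)=x/\ov y,\qquad g(x,y)=x/y.
\end{equation}
In the local coordinate $p=\Log(x)$, their derivatives are $J_x+J_y$ and
$J_x-J_y$. By Lemma~\ref{lm:jacobian} below, their Jacobians have absolute
values $4^na^2$ and $4^nb^2$.

The fibers $f^{-1}(\zeta)$ and $g^{-1}(\zeta)$ inject into
$V\cap\zeta\ov V$ and $V\cap\zeta V$, respectively. By
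Lemma~\ref{lm:conj}, both have at most $\alpha(V)$ points for almost every
$\zeta\in\Sc$. The area formula gives
\[
4^n\int_Qa^2=\int_{\Sc}\#f^{-1}(\zeta)\,d\zeta\leq(2\pi)^{2n}\alpha(V)
=4^nA(V).
\]
The same computation with $g$ in place of $f$ yields the bound for $b$.
\end{proof}

\begin{lemma}\label{lm:jacobian}
For any two regular points $x,y$ we have
\[
|\det(J_x-J_y)|=4^n|\langle\omega_x,\omega_y\rangle|^2\qquad\text{and}\qquad
|\det(J_x+J_y)|=4^n|\langle\omega_x,\ov{\omega_y}\rangle|^2.
\]
\end{lemma}

\begin{proof}
Let $P=\frac12(1-iJ_y)$ be the projection of $\CC^{2n}$ onto $\ov{L_y}$
along $L_y$, and write $(\bigwedge^nP)\,\omega_x=\lambda\,\ov{\omega_y}$.
Since $P$ is the identity modulo $L_y$, we have
$\lambda\,\ov{\omega_y}\wedge\omega_y=\omega_x\wedge\omega_y$. Thus,
$|\lambda|=|\langle\omega_x,\omega_y\rangle|$.

On $L_x$, the map $D=J_x-J_y$ equals $-i-J_y=-2iP$. Hence $\bigwedge^nD$
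sends $\omega_x$ to $(-2i)^n\lambda\,\ov{\omega_y}$. As $D$ is real, it
sends $\ov{\omega_x}$ to the conjugate of this vector. We obtain
\[
\det(D)\;\omega_x\wedge\ov{\omega_x}=4^n|\lambda|^2\;
\ov{\omega_y}\wedge\omega_y,
\]
which proves the first identity. For the second one, we repeat the
argument with $\ov{L_y}$, $-J_y$ and $\ov{\omega_y}$ in place of $L_y$,
$J_y$ and $\omega_y$.
\end{proof}

On the diagonal we have $a=1$. The first inequality in
Theorem~\ref{thm:integrals} can thus be rewritten as
\begin{equation}\label{eq:defect}
\int_{Q\smallsetminus\Delta}a^2\;\leq\;A(V)-M(V).
\end{equation}
This refines the second inequality in~\eqref{eq:Mik}. The first
inequality in~\eqref{eq:Mik} comes from the fact that the amoeba map has
degree zero~\cite[Corollary~7]{Mik}. We shall use this fact in the
following form.

\begin{lemma}\label{lm:degree}
Over each $p\in U$, there are exactly $N(p)/2$ points of each sign.
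\end{lemma}

\begin{proof}
We choose a resolution $X\to V$ that is an isomorphism over the smooth
locus. The composition $X\to\RR^{2n}$ is a proper map of oriented
manifolds, and each $p\in U$ is a regular value. Hence, the sum of the
signs over $p$ does not depend on $p$. Since $M(V)$ is finite
by~\eqref{eq:defect}, some fiber is empty, and so this sum is zero.
\end{proof}

\begin{example}\label{ex:product}
The amoeba $\cA_0$ of the line $1+x_1+x_2=0$ has area $\pi^2/2$
\cite{PR}, and each of its interior points has two conjugate preimages.
Let $V\subset(\CC^*)^4$ be the product of two copies of this line. Then
$\alpha(V)=1$ and $\Vol(\cA(V))=\pi^4/4$. A nonempty fiber over $U$ has
four points, obtained from one of them by conjugating one or both factors.
Conjugating a factor changes the sign of the corresponding block of $J_x$.
By Lemma~\ref{lm:jacobian}, the pair $(a,b)$ equals $(1,0)$ if $y=x$, it
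equals $(0,1)$ if $y=\ov x$, and it equals $(0,0)$ otherwise. Both
inequalities of Theorem~\ref{thm:integrals} are equalities.
\end{example}

\section{The number of sheets for surfaces}\label{sec:sheets}

From now on, we assume that $n=2$. In this section, we use
Theorem~\ref{thm:integrals} to bound the measure of the coincidence
manifold. As Example~\ref{ex:product} shows, the functions $a$ and $b$ can
vanish simultaneously on a large part of $Q$. We will see that this never
happens on the open subset
\[
Q^{+}=\{(x,y)\in Q\smallsetminus\Delta:\eps(x)=\eps(y)\}.
\]
This subset is all we need. Indeed, by Lemma~\ref{lm:degree}, it has
$N(p)(N(p)/2-1)$ points over $p\in U$, so
\begin{equation}\label{eq:Qplus}
\int_UN^2=2\Vol(Q^+)+2M(V).
\end{equation}

\begin{theorem}\label{thm:secondMoment}
Let $V\subset(\CC^*)^4$ be an irreducible surface with $\alpha(V)>0$, and
write $A=A(V)$ and $M=M(V)$. Then
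\[
\int_UN^2\;\leq\;4A+4\sqrt{A(A-M)}\qquad\text{and}\qquad
\Vol(\cA(V))\;\geq\;\frac{M^2}{4A+4\sqrt{A(A-M)}}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lm:signature} below says that $a+b\geq1$ on $Q^+$. We combine
the triangle inequality in $L^2(Q^+)$ with Theorem~\ref{thm:integrals}
and~\eqref{eq:defect}, and we get
\[
\sqrt{\Vol(Q^+)}\;\leq\;\|a\|_{L^2(Q^+)}+\|b\|_{L^2(Q^+)}
\;\leq\;\sqrt{A-M}+\sqrt{A}.
\]
Squaring and substituting in~\eqref{eq:Qplus} gives the first inequality.
The second one then follows from the Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
M^2\leq\Vol(\cA(V))\int_UN^2.
\end{equation}
This completes the proof.
\end{proof}

\begin{lemma}\label{lm:signature}
At every regular point, $\langle\omega_x,\ov{\omega_x}\rangle=\eps(x)$.
Moreover, $a+b\geq1$ on $Q^+$.
\end{lemma}

\begin{proof}
We write $\omega_x=u_1\wedge u_2$ with $u_j=r_j+is_j$ and
$r_j,s_j\in\RR^4$. The map $\re$ sends the positive basis
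$u_1,iu_1,u_2,iu_2$ of $L_x$ to $r_1,-s_1,r_2,-s_2$. On the other hand,
\[
\omega_x\wedge\ov{\omega_x}
=-(u_1\wedge\ov{u_1})\wedge(u_2\wedge\ov{u_2})
=4\,r_1\wedge s_1\wedge r_2\wedge s_2.
\]
Thus $\langle\omega_x,\ov{\omega_x}\rangle$ is real and has the sign
$\eps(x)$. The first claim follows from our normalization.

The form $\langle\;,\,\rangle$ is symmetric, and its restriction to
$\bigwedge^2\RR^4$ has signature $(3,3)$. We fix $(x,y)\in Q^+$, with
common sign $\eps$. For $(c,d)\in\CC^2$, we consider the real bivector
\[
\eta(c,d)=c\,\omega_x+\ov{c\,\omega_x}+d\,\omega_y+\ov{d\,\omega_y}.
\]
Since $\omega_x$ and $\omega_y$ are decomposable, we have
$\langle\omega_x,\omega_x\rangle=\langle\omega_y,\omega_y\rangle=0$.
Therefore,
\begin{align*}
\eps\,\langle\eta,\eta\rangle
&=2|c|^2+2|d|^2+4\eps\re\big(c\,\ov d\,\langle\omega_x,\ov{\omega_y}\rangle
+c\,d\,\langle\omega_x,\omega_y\rangle\big)\\
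&\geq2|c|^2+2|d|^2-4\,(a+b)\,|c|\,|d|.
\end{align*}
Suppose that $a+b<1$. Then the last expression is positive for all
$(c,d)\neq(0,0)$. It follows that the $\RR$-linear map $\eta$ is injective
and that $\langle\;,\,\rangle$ is definite on its four-dimensional image.
This is impossible for a form of signature $(3,3)$.
\end{proof}

\begin{example}\label{ex:isogeny}
We fix $d\geq1$ and let $V$ be the surface given by
$1+x_1^d+x_2=1+x_3+x_4=0$. Its amoeba is obtained from the one in
Example~\ref{ex:product} by dividing the first coordinate by $d$, and it
is covered by $4d$ sheets. We have
\[
\alpha(V)=d,\qquad M=\pi^4,\qquad\int_UN^2=4A,\qquad
\Vol(\cA(V))=\frac{\pi^4}{4d}=\frac{M^2}{4A}.
\]
Hence, for every value of the conj-degree, the bounds in
Theorem~\ref{thm:secondMoment} are within a factor of two of the truth for
some surface. This example also shows that the inequality
$\Vol(\cA(V))\geq A/4$ can fail for surfaces that are not multiHarnack.
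\end{example}

\section{Amoebas of multiHarnack surfaces}\label{sec:multiHarnack}

In this section, we consider surfaces with $M(V)=A(V)$. For them,
Theorem~\ref{thm:secondMoment} is sharp, and we can identify all the
extremal surfaces. We keep the notation of the previous sections.

\begin{theorem}\label{thm:multiHarnack}
Let $V\subset(\CC^*)^4$ be an irreducible multiHarnack surface with
$\alpha(V)>0$. Then $\Vol(\cA(V))\geq\pi^4\alpha(V)/4$. Furthermore, the
following conditions are equivalent:
\begin{enumerate}
\item $\Vol(\cA(V))=\pi^4\alpha(V)/4$;
\item $N(p)\in\{0,4\}$ for all $p\in U$;
\item $N(p)\neq2$ for all $p\in U$;
\item $V$ is real up to translation.
\end{enumerate}
\end{theorem}

\begin{proof}
We write $A=A(V)=M(V)$. Theorem~\ref{thm:secondMoment} gives the lower
bound $A/4$ for the volume. It also gives $\int_UN^2\leq4A$, that is,
\begin{equation}\label{eq:N4}
\int_UN(N-4)\leq0.
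\end{equation}

Assume (4). After a translation, we have $\ov V=V$. As in~\cite{Ni2}, we
let complex conjugation act on the fibers over $U$. Since
$L_{\ov x}=\ov{L_x}$ differs from $L_x$ at a regular point, this action is
free. By Lemma~\ref{lm:signature}, it preserves signs. Thus the number
$N(p)/2$ of positive points is even, and (3) holds.

Assume (3). Since $N$ is even, the integrand in~\eqref{eq:N4} is
nonnegative. It is also locally constant, so it vanishes on $U$. This
proves (2). In turn, (2) says that $M(V)=4\Vol(\cA(V))$, which gives (1).

Finally, assume (1). By~\eqref{eq:CS} we have $\int_UN^2\geq4A$, and
then~\eqref{eq:Qplus} gives $\Vol(Q^+)\geq A>0$. By~\eqref{eq:defect} and
continuity, the function $a$ vanishes on $Q\smallsetminus\Delta$. Hence
$b\geq1$ on $Q^+$ by Lemma~\ref{lm:signature}. Using
Theorem~\ref{thm:integrals}, we obtain
\[
A\leq\Vol(Q^+)\leq\int_{Q^+}b^2\leq A.
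\]
We conclude that $a=0$ and $b=1$ on the nonempty set $Q^+$. Condition (4)
now follows from Lemma~\ref{lm:rigidity}.
\end{proof}

It remains to construct the real structure. The conditions $a=0$ and
$b=1$ at a single point of $Q^+$ do not force $L_x=\ov{L_y}$, since they
allow one degenerate position of the two tangent planes. We exclude it by
means of the following standard property of algebraic curves. Its proof
uses the boundary valuations that describe the tropical variety of a
curve, as in~\cite[\S2]{HKT}.

\begin{lemma}\label{lm:curve}
Let $C\subset(\CC^*)^4$ be an irreducible algebraic curve, and let
$C^\circ$ be a nonempty subset of its smooth locus that is open in the
classical topology. Then the logarithmic tangent lines at the points of
$C^\circ$ span a subspace of $\CC^4$ that is defined over $\mathbb{Q}$.
\end{lemma}

\begin{proof}
Let $X$ be the smooth projective model of $C$, and let $R\subset\CC^4$ be
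the span of the integer vectors $(\ord_Dx_1,\dots,\ord_Dx_4)$ for
$D\in X$. By analytic continuation, a covector $c$ annihilates the given
tangent lines if and only if $\sum_jc_j\,dx_j/x_j$ is the zero form on
$X$. If this is the case, then $c$ annihilates $R$, as we see by taking
residues. Conversely, the annihilator of $R$ is spanned by integer
covectors $m$. For each of them the monomial $x^m$ has no zeros or poles
on $X$, so it is constant and its logarithmic differential vanishes. Thus
the span of the tangent lines is $R$.
\end{proof}

\begin{lemma}\label{lm:rigidity}
Let $V\subset(\CC^*)^4$ be an irreducible surface. If $a=0$ and $b=1$ on a
nonempty open subset of $Q^+$, then $V$ is real up to translation.
\end{lemma}

\begin{proof}
We choose a ball $B\subset U$ and two sheets $x=x(p)$ and $y=y(p)$ over
$B$, of the same sign, on which $a=0$ and $b=1$. We regard the map
$f=x/\ov y$ from~\eqref{eq:fg} as a map $B\to\Sc$. Its derivative is
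$K=J_x+J_y$.

We claim that $L_x=\ov{L_y}$ at every point of $B$. This will prove the
lemma. Indeed, it gives $K=0$, so $f$ has a constant value $\zeta\in\Sc$.
The irreducible surfaces $V$ and $\zeta\ov V$ then share a nonempty open
set, hence they coincide. If $t\in\Sc$ satisfies $t^2=\zeta^{-1}$, we get
$\ov{tV}=t^{-1}\zeta^{-1}V=tV$.

Suppose that the claim fails at some point. After shrinking $B$, we may
assume that it fails everywhere. Since $a=0$, the planes $L_x$ and
$\ov{L_y}$ meet in a line $\CC\xi$, which depends continuously on $p$. We
let $E=\re(\CC\xi)\subset\RR^4$. It is a real plane, with complexification
$E_\CC=\CC\xi+\CC\ov\xi$. Neither $L_x$ nor $\ov{L_y}$ contains a nonzero
real vector, so
\begin{equation}\label{eq:line}
L_x\cap E_\CC=\ov{L_y}\cap E_\CC=\CC\xi.
\end{equation}
We reach a contradiction in three steps.

First, we show that $E$ is both the kernel and the image of $K$. For
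$v\in\RR^4$ we have
\begin{equation}\label{eq:K}
iKv=(v+iJ_xv)-(v-iJ_yv),
\end{equation}
where the first term lies in $L_x$ and the second one in $\ov{L_y}$. Hence
$\ker K=\re(L_x\cap\ov{L_y})=E$, and $K$ has rank two. Now we write
$\omega_x=\xi\wedge u$, so that $\xi,u,\ov\xi,\ov u$ is a basis of
$\CC^4$, and we expand
\[
\ov{\omega_y}=\xi\wedge(c_1u+c_2\ov u+c_3\ov\xi).
\]
Taking wedge products and using Lemma~\ref{lm:signature}, we find
\[
\langle\ov{\omega_y},\ov{\omega_x}\rangle=c_1\,\eps(x)
\qquad\text{and}\qquad
\eps(y)=\langle\ov{\omega_y},\omega_y\rangle=(|c_1|^2-|c_2|^2)\,\eps(x).
\]
The hypothesis $b=1$ gives $|c_1|=1$, and then $\eps(x)=\eps(y)$ gives
$c_2=0$. Thus $\ov{L_y}$ is contained in the three-dimensional space
$H=L_x+E_\CC$. By~\eqref{eq:K}, the image of $K$ consists of real vectors
of $H$. Since $H\cap\ov H=E_\CC$, this image is $E$.

Second, we show that $E$ is a constant rational plane. By the constant
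rank theorem, after shrinking $B$ the map $f$ is a submersion onto a
surface in $\Sc$, whose tangent plane at $f(p)$ is $E(p)$. In particular,
$E$ is constant along the fibers of $f$. Let $\Phi$ be any nonempty open
subset of a fiber $f^{-1}(\zeta)$. The real surface $x(\Phi)$ is contained
in $V\cap\zeta\ov V$. At its points, $V$ and $\zeta\ov V$ are smooth, with
the distinct logarithmic tangent planes $L_x$ and $\ov{L_y}$. So
$V\cap\zeta\ov V$ is an algebraic set of dimension one, and $x(\Phi)$
contains a nonempty open subset of the smooth locus of an irreducible
algebraic curve. The logarithmic tangent lines at the points of this subset
are the lines $\CC\xi$. By Lemma~\ref{lm:curve}, they span a rational
subspace of $E_\CC$. This subspace contains $\ov\xi$ along with $\xi$, so
it is all of $E_\CC$. We draw two conclusions:
\begin{enumerate}
\item[(i)] the plane $E(p)$ is rational for every $p\in B$;
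\item[(ii)] the line $\CC\xi$ is not constant on any nonempty open subset
of a fiber of $f$.
\end{enumerate}
Since $E(p)$ is continuous in $p$ and there are only countably many
rational planes, (i) implies that $E$ is constant on $B$.

Third, we contradict (ii). We fix $p\in B$ and let $\Phi$ be a small disc
around $p$ in the affine plane $p+E$. As $\ker K=E$ throughout $B$, the map
$f$ is locally invariant under translations by $E$. Hence $\Phi$ is open
in a fiber of $f$, and the matrix $K$ is constant on $\Phi$.

The space $H$ is constant on $\Phi$ as well. To see this, let
$\TT_E\subset\TT$ be the subtorus with Lie algebra $E_\CC$, and let
$\rho\colon V\to\TT/\TT_E$ be the projection. By~\eqref{eq:line}, the
holomorphic map $\rho$ has constant rank one on $x(B)$. It therefore maps
a neighborhood of $x(p)$ onto a smooth analytic curve, whose logarithmic
tangent line at $\rho(x)$ is $H/E_\CC$. But $\rho$ is constant on
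$x(\Phi)$, because this surface is tangent to the lines
$\CC\xi\subset E_\CC$. Thus $H$ is constant on $\Phi$.

It follows that $K(\ov H)$ is constant on $\Phi$, where we extend $K$
linearly to $\CC^4$. Since $K$ has kernel $E_\CC$, this space equals
$K(\ov{L_x})$, and it is nonzero. On $\ov{L_x}$ we have $K=i+J_y$, which is
$2i$ times the projection onto $\ov{L_y}$ along $L_y$. Hence $K(\ov H)$ is
contained in $\ov{L_y}\cap E_\CC$, and~\eqref{eq:line} gives
$K(\ov H)=\CC\xi$. So the line $\CC\xi$ is constant on $\Phi$. This
contradicts (ii) and proves the claim.
\end{proof}

\begin{example}
Let $C_1,C_2\subset(\CC^*)^2$ be simple Harnack curves. Their amoeba maps
are generically two-to-one, and their amoebas have area
$\pi^2\alpha(C_j)/2$ \cite{Mik,MR}. The product $V=C_1\times C_2$ has
$\alpha(V)=\alpha(C_1)\,\alpha(C_2)$, so it is a real multiHarnack surface
with $\Vol(\cA(V))=\pi^4\alpha(V)/4$. Thus, the bound in
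Theorem~\ref{thm:multiHarnack} is attained in arbitrarily large
conj-degree.
\end{example}

\section{Amoebas of planes}\label{sec:planes}

In this section, we deduce the solution of Mikhalkin's minimum problem for
planes. We view $(\CC^*)^4$ as the dense torus of $\PP^4$, with
homogeneous coordinates $x_0,\dots,x_4$. A \emph{plane} in $(\CC^*)^4$ is a
nonempty subset of the form
\begin{equation}\label{eq:plane}
V=\{x\in(\CC^*)^4: x_0\ell_0+x_1\ell_1+\dots+x_4\ell_4=0\},
\end{equation}
where the vectors $\ell_0,\dots,\ell_4$ span $\CC^2$. If some $\ell_j$ is
zero, then $V$ is invariant under a one-dimensional subtorus. In that case
it has no regular points and its amoeba has volume zero. Otherwise, the
vectors define five points $[\ell_j]$ of the Riemann sphere $\PP^1$. The
plane is in \emph{general position} if these points are distinct. Planes in
general position have $M(V)=\pi^4$ \cite[\S3.1]{Mik}, so their amoebas have
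positive volume.

\begin{theorem}\label{thm:planes}
Let $V\subset(\CC^*)^4$ be a plane whose amoeba has positive volume. Then
\[
\Vol(\cA(V))\geq\frac{\pi^4}{4},
\]
with equality if and only if the points $[\ell_0],\dots,[\ell_4]$ lie on a
common circle of the Riemann sphere. In particular, $\pi^4/4$ is the
minimal volume among planes in general position.
\end{theorem}

\begin{proof}
The set $V\cap\zeta\ov V$ is open in a linear space, so it has at most one
point whenever it is finite. Thus $\alpha(V)\leq1$, and~\eqref{eq:defect}
forces $\alpha(V)=1$.

Next, we check that $V$ is multiHarnack, by the parity argument
of~\cite[\S3.1]{Mik}. For almost every $\zeta\in\Sc$, the set
$V\cap\zeta\ov V$ is a single point. This set is preserved by the
involution $x\mapsto\zeta\ov x$, so the point satisfies $x/\ov x=\zeta$.
Hence, the map $x\mapsto x/\ov x$ sends $V$ onto a subset of $\Sc$ of full
measure. The points of $V$ that do not lie over $U$ contribute only a null
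set. Indeed, the non-regular ones are critical for this map, and the
regular ones form a null subset of $V$. Therefore $f(\Delta)$ has full
measure, and the area formula gives $16\,M(V)\geq(2\pi)^4$. Together
with~\eqref{eq:defect}, this shows that $M(V)=A(V)=\pi^4$.

Theorem~\ref{thm:multiHarnack} now gives the inequality, with equality if
and only if $V$ is real up to translation. A translation rescales the
vectors $\ell_j$ by arbitrary nonzero scalars. Moreover, the
plane~\eqref{eq:plane} is real if and only if some element of
$\mathrm{GL}_2(\CC)$ takes all the $\ell_j$ into $\RR^2$. So $V$ is real up
to translation exactly when a M\"obius transformation takes the five points
$[\ell_j]$ into $\RR\PP^1$. This finishes the proof.
\end{proof}

\begin{example}
Up to translation, every plane in general position is given by
\[
x_3=x_2+x_1-x_0,\qquad x_4=x_2+t\,x_1-s\,x_0,
\]
for distinct $s,t\in\CC\smallsetminus\{0,1\}$. The associated points of
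$\PP^1$ are $s,t,1,0,\infty$. Thus, the volume equals $\pi^4/4$ if $s$ and
$t$ are both real, and it is strictly larger otherwise.

For these planes we have $N\leq6$ almost everywhere~\cite[\S3.1]{Mik}. Let
$v_k$ be the volume of the region covered by exactly $k$ sheets. Then
$2v_2+4v_4+6v_6=\pi^4$, and~\eqref{eq:N4} becomes $3v_6\leq v_2$. We deduce
the more precise estimate
\[
\Vol(\cA(V))=\frac{\pi^4}{4}+\frac{v_2-v_6}{2}
\geq\frac{\pi^4}{4}+\frac{v_2}{3}.
\]
By Theorem~\ref{thm:multiHarnack}, the number $v_2$ is positive unless $s$
and $t$ are real.
\end{example}

\begin{example}
The equality case can be seen directly in a family of special planes. We
set $x_0=1$, we fix $c\in\CC$, and we consider the plane
\[
1+x_1+x_2=0,\qquad (c+x_1)+x_3+x_4=0.
\]
Its five points are $c,1,0,\infty,\infty$. A generic point of the amoeba
$\cA_0$ from Example~\ref{ex:product} determines a non-real value of $x_1$
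up to conjugation. The slice of $\cA(V)$ over this point is the union of
the two translates of $\cA_0$ by the vectors $\log|c+x_1|\,(1,1)$ and
$\log|c+\ov{x_1}|\,(1,1)$. Notice that
\[
|c+x_1|^2-|c+\ov{x_1}|^2=4\im(c)\im(x_1).
\]
If $c$ is real, the two translates agree and the volume is $(\pi^2/2)^2$.
If it is not, they are distinct, and almost every slice has area greater
than $\pi^2/2$.
\end{example}

Two parts of~\cite[Problem~3.1]{Mik} are left open by our results. The
first one is the maximal volume of the amoeba of a plane.
Theorem~\ref{thm:planes} shows that the supremum exceeds $\pi^4/4$, but it
does not determine its value. Our inequalities bound the measure of $Q^+$
from above, and an improvement of Mikhalkin's bound $\pi^4/2$ calls for an
estimate in the opposite direction.

The second one is the case $n\geq3$. Theorem~\ref{thm:integrals} holds in
all dimensions, but Lemma~\ref{lm:signature} does not. For instance, on a
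product of three lines, conjugating exactly two factors gives a pair of
points of the same sign with $a=b=0$. It would be interesting to know
whether the volume $(\pi^2/2)^n$ of the amoeba of a product of $n$ lines is
nevertheless a lower bound for all $n$-dimensional linear spaces in general
position in $(\CC^*)^{2n}$.

\end{document}
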